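\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\Ot}{\widetilde{\mathrm{O}}^+}
\newcommand{\Vt}{\mathrm{Vert}}
\DeclareMathOperator{\Pic}{Pic}
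\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}

\title{Non-polyhedral effective cones of orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the pseudo-effective cone of divisors of an orthogonal Shimura variety need not be polyhedral. It is not polyhedral for the moduli space of quasi-polarized K3 surfaces of degree $2m^2$ with level $2$ structure, as soon as $m$ has a large prime factor. The same holds in every degree, and for Enriques surfaces, at a suitable level. The main ingredient is a fibration by complete curves, which we construct from the odd theta characteristics of plane sextics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a moduli space is whether its cone of effective divisors is polyhedral. For many moduli spaces of pointed curves the answer is negative \cite{CC14,Mul21,CLTU23}. For orthogonal Shimura varieties, such as the moduli spaces of K3 surfaces, the known results point in the opposite direction.

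Bruinier and M\"oller \cite{BM19}, answering a question of Peterson \cite{Pet15}, proved that the irreducible components of Heegner divisors generate a polyhedral cone, provided that the underlying lattice splits off two hyperbolic planes. Generators of this cone are computed in \cite{BBFW24}. Zuffetti \cite{Zuf22a,Zuf22b} studied the analogous cones of special cycles and of orthogonal Shimura subvarieties, and proved, for unimodular lattices and in codimension $2$, that their accumulation cones are polyhedral.

These cones serve as approximations of the cones of \emph{all} effective cycles, about which much less is known. Barros, Flapan and Zuffetti \cite{BFZ25} found many extremal rays of the pseudo-effective cone of divisors, and an example in which this cone is generated by two Heegner divisors. They record as an open question, going back to \cite{Pet15,BM19}, whether the pseudo-effective cone of an orthogonal modular variety is polyhedral. In this article we show that in general it is not.

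We fix some notation. Let $L$ be an even lattice of signature $(n,2)$, let $\cD$ be its Hermitian symmetric domain, and let $\Ot(L)$ be the group of isometries that preserve $\cD$ and act trivially on the discriminant group. We put $\cF_L=\Ot(L)\backslash\cD$. We write $\cF_L(N)$ for the quotient of $\cD$ by the subgroup of $\Ot(L)$ acting trivially on $L/NL$. If $U$ is the hyperbolic plane and
\[
L_{2d}=U^{\oplus2}\oplus E_8^{\oplus2}\oplus\langle 2d\rangle,
\]
then $\cF_{2d}=\cF_{L_{2d}}$ is the moduli space of quasi-polarized K3 surfaces of degree $2d$, and $\cF_{2d}(N)$ is the moduli space with level $N$ structure on the primitive cohomology.

\begin{defi}
The \emph{pseudo-effective cone} $\Eff(X)$ of an orthogonal Shimura variety $X=\Gamma\backslash\cD$ is the closure in $\Pic(X)\otimes\RR$ of the cone generated by the effective divisors.
\end{defi}

As in \cite{BM19,BFZ25}, this is a cone attached to the open variety. If it is not polyhedral, then neither is the pseudo-effective cone of any finite cover, or of any $\QQ$-factorial projective compactification.

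\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There exists $p_0$ such that $\Eff\big(\cF_{2m^2}(2)\big)$ is not polyhedral whenever $m$ has a prime factor $p\ge p_0$.
\item For every $d\ge1$ there exists $N$ such that $\Eff\big(\cF_{2d}(N)\big)$ is not polyhedral.
\item Let $L=U\oplus U(2)\oplus E_8(2)$ be the lattice of periods of Enriques surfaces. There exists $N$ such that $\Eff\big(\cF_L(N)\big)$ is not polyhedral.
\end{enumerate}
\end{thm}

The phenomenon occurs already under the hypotheses of the theorem of Bruinier and M\"oller.

\begin{cor}\label{cor:main}
There are infinitely many even lattices $L$ of signature $(19,2)$ splitting off two hyperbolic planes such that $\Eff(\cF_L)$ has infinitely many extremal rays. Only finitely many of these rays lie in the cone generated by the components of Heegner divisors.
\end{cor}

Our method does not decide the polyhedrality of $\Eff(\cF_{2d})$ without level structure, and it gives no explicit value of $p_0$.

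The proofs rest on the following notion. A variety $X$ is \emph{fibred by complete curves} if some dense open subset of $X$ admits a proper surjective morphism with one-dimensional fibres. This is much stronger than being covered by complete curves: the general curve must avoid the boundary of $X$ and all the other curves of the family.

\begin{thm}\label{thm:criterion}
Let $L=U^{\oplus2}\oplus K$ be an even lattice of signature $(n,2)$ with $n\ge4$, let $\ell\in K$ be non-zero, and let $\Gamma\subseteq\Ot(L)$ be of finite index. For a prime $p$ put
\[
\Gamma_p=\{\gamma\in\Gamma:\gamma\ell\equiv\ell \bmod pL\}.
\]
If $\Gamma\backslash\cD$ is fibred by complete curves, then $\Eff(\Gamma_p\backslash\cD)$ is not polyhedral for all sufficiently large $p$.
\end{thm}

\begin{thm}\label{thm:fibration}
The moduli space $\cF_2(2)$ is fibred by complete curves.
\end{thm}

We briefly illustrate the two proofs. If the cone of a fibred variety is polyhedral, then the vertical divisors span a hyperplane in the Picard group. On $\Gamma_p\backslash\cD$ strong approximation shows that they span a space of dimension $O(p)$, while the Picard number is at least of order $p^2$. This gives Theorem~\ref{thm:criterion}; see Section~\ref{sec:fibrations}. Detecting non-polyhedrality at the class of a fibre is an idea that appears in the work of Rabindranath \cite{Rab19} and Mullane \cite{Mul21}. For its relation with Picard numbers of fibred surfaces, see \cite{FPP26}.

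A general K3 surface of degree $2$ is a double plane branched along a sextic $a=0$. A level $2$ structure singles out four cubics $g_1,\dots,g_4$, everywhere tangent to the sextic, which satisfy an identity
\[
g_1g_2g_3g_4=b^2-ac.
\]
The sextics $a+2tb+t^2c$ then form a canonical curve through the given point of the moduli space. This is modelled on the classical Steiner complexes of bitangents of a plane quartic \cite[Chapter~6]{Dol12}. The main work, done in Section~\ref{sec:sextics}, is to prove that the general such curve is complete and meets no other one. In Section~\ref{sec:proofs} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Orthogonal Shimura varieties and their divisors}\label{sec:background}

Throughout this section $L$ is an even lattice of signature $(n,2)$ with $n\ge4$. We put $V=L\otimes\QQ$, and $X=\Gamma\backslash\cD$ for a subgroup $\Gamma\subseteq\Ot(L)$ of finite index. The variety $X$ has finite quotient singularities, so it is $\QQ$-factorial. The boundary of its Baily--Borel compactification $X^{BB}$ has dimension at most $1$, and the Hodge class $\lambda$ is ample on $X^{BB}$.

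By property~(T), the group $\Gamma$ has finite abelianization. Hence every smooth projective model $Y$ of $X$ has $H^1(Y,\QQ)=0$. It follows that $\Pic(Y)_\RR=N^1(Y)_\RR$, and that $\rho(X)=\dim\Pic(X)_\RR$ is finite.

\begin{lemma}\label{lem:covers}
Let $X'\to X$ be a finite cover by an orthogonal Shimura variety, or let $X'$ be a $\QQ$-factorial projective compactification of $X$. If $\Eff(X')$ is polyhedral, then so is $\Eff(X)$.
\end{lemma}

\begin{proof}
Push-forward, respectively restriction, maps the effective cone of $X'$ onto that of $X$. The linear image of a polyhedral cone is polyhedral, and in particular closed.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\pi\colon Y\to X^{BB}$ be a projective resolution, and let $r\colon\Pic(Y)_\RR\to\Pic(X)_\RR$ be push-forward followed by restriction. Then $r\big(\Eff(Y)\big)=\Eff(X)$, and this cone contains no line.
\end{lemma}

\begin{proof}
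Let $A$ be ample on $Y$. For some $c>0$, the class $c\lambda-A$ has no base points on the open set over which $\pi$ is an isomorphism. Hence it restricts to an effective class on the strict transform $\widetilde Z$ of any prime divisor $Z$ of $X$. Since $A$ and $\lambda$ are nef, we obtain
\[
A^{n-1}\cdot\widetilde Z\le c^{n-1}\lambda^{n-1}\cdot\widetilde Z .
\]
This extends by linearity to all effective $\RR$-divisors $Z$. The right-hand side is a linear function of $[Z]\in\Pic(X)_\RR$, because $\lambda^{n-1}$ vanishes on $\pi$-exceptional divisors. The left-hand side bounds a norm of $[\widetilde Z]$. Therefore a convergent sequence of effective classes on $X$ lifts to a bounded sequence of effective classes on $Y$, which proves the first claim. The inequality also shows that this linear function is positive on $\Eff(X)\setminus\{0\}$, which proves the second.
\end{proof}

We need a lower bound for Picard numbers. Let $L^\vee$ denote the dual lattice.

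\begin{thm}[Bruinier; Bruinier--Ehlen--Freitag]\label{thm:rank}
For every $n\ge 4$ there is a constant $c_n>0$ such that $\rho(\cF_L)\ge c_n|L^\vee/L|$ for all even lattices $L$ of signature $(n,2)$ that split off two hyperbolic planes and have sufficiently large level.
\end{thm}

Indeed, by \cite{Bru02} (see also \cite[Section~4]{BM19}) the Heegner divisors span a space of dimension $1+\dim S_{k,L}$. Here $S_{k,L}$ is the space of cusp forms of weight $k=1+n/2$ for the Weil representation. By \cite[Section~4]{BEF16}, the ratio between $\dim S_{k,L}$ and $|(L^\vee/L)/\pm1|$ tends to $(k-1)/12$ as the level grows.

We conclude the section with a fact on monodromy. For an irreducible subvariety $Z\subset X$, choose an irreducible analytic component of its preimage in $\cD$, and let $M(Z)\subseteq\Gamma$ be the stabilizer of this component. If $\Gamma'\subseteq\Gamma$ has finite index, then
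\begin{equation}\label{eq:components}
\{\text{irreducible components of the preimage of $Z$ in $\Gamma'\backslash\cD$}\}\longleftrightarrow\Gamma'\backslash\Gamma/M(Z).
\end{equation}

\begin{lemma}\label{lem:monodromy}
Let $\ell\in L$ with $(\ell,\ell)\ne0$, and let $Q_p=\{x\in L/pL:(x,x)=(\ell,\ell)\}$.
\begin{enumerate}[label=(\roman*)]
\item If $Z$ is a curve through a very general point of $X$, then $M(Z)$ is transitive on $Q_p$ for all large primes $p$.
\item If $Z$ is a prime divisor, then $M(Z)$ has at most $2p$ orbits on $Q_p$ for all large primes $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\subseteq V$ be the transcendental part of the Hodge structure at a very general point of the chosen component over $Z$. In case (i) we have $T=V$, and the Hodge endomorphism algebra $E$ of $T$ is $\QQ$.

In case (ii) we have $\dim T\ge n+1$, and again $E=\QQ$. Indeed, $E$ is a field, and the periods lie in a single eigenspace of $E$. If $E\neq\QQ$, they would vary in dimension at most $n/2<n-1$.

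By Zarhin \cite{Zar83}, the generic Hodge group is $\SO(T)$ in both cases. It is absolutely almost simple, since $\dim T\ge5$. Pass to a neat cover, and consider the variation of Hodge structures on the smooth locus of a component over $Z$. Its monodromy group is finitely generated and contained in $M(Z)$. It is infinite, because the period map is not constant. By Andr\'e \cite[Theorem~1]{And92}, the identity component of its Zariski closure is normal in the generic Hodge group, so it equals $\SO(T)$.

Strong approximation for Zariski dense subgroups \cite{Wei84} now shows that, for large $p$, the image of $M(Z)$ modulo $p$ contains the commutator subgroup $\Omega$ of the orthogonal group of $(T\cap L)/p(T\cap L)$. The group $\Omega$ is transitive on the non-zero vectors of any given norm in this space. If $T=V$, we are done. If $T=v^\perp$, the $\Omega$-orbit of $x\in Q_p$ is determined by $(x,v)\in\FF_p$ and by whether the projection of $x$ to $v^\perp$ vanishes.
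\end{proof}

\section{Fibrations by complete curves}\label{sec:fibrations}

The property of being fibred by complete curves clearly passes to finite covers. We will verify it by means of the following observation.

\begin{lemma}\label{lem:zmt}
Let $W$ be a normal irreducible variety with a proper surjective morphism $W\to B$ whose fibres are one-dimensional. Let $W\to X$ be dominant and quasi-finite. Let $X'\to X$ be a finite surjective morphism, with $X'$ normal and irreducible, such that $\CC(W)$ embeds in $\CC(X')$ over $\CC(X)$. Then $X'$ is fibred by complete curves.
\end{lemma}

\begin{proof}
By Zariski's Main Theorem, $W$ is an open subset of the normalization of $X$ in $\CC(W)$. The variety $X'$ is finite over this normalization. The preimage of $W$ in $X'$ is the required open set.
\end{proof}

Let now $X$ be as in Section~\ref{sec:background}, and let $f\colon X^\circ\to B$ be a fibration by complete curves of a dense open subset. After taking the Stein factorization and shrinking $B$, we may assume that $X^\circ$ and $f$ are smooth, with connected fibres. A prime divisor of $X$ is \emph{vertical} if it does not meet the general fibre $F$. We denote by $\Vt(X)\subseteq\Pic(X)_\RR$ the span of the vertical prime divisors.

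\begin{prop}\label{prop:hyperplane}
If $\Eff(X)$ is polyhedral, then $\dim\Vt(X)=\rho(X)-1$.
\end{prop}

\begin{proof}
Choose a projective resolution $Y\to X^{BB}$ that contains $X^\circ$ and on which $f$ extends to a morphism $f\colon Y\to\overline B$ onto a projective variety. Since $X^\circ\to B$ is proper, we have $f^{-1}(B)=X^\circ$. Hence no divisor in $Y\setminus X^\circ$ meets $F$, and the degree on $F$ factors through the map $r$ of Lemma~\ref{lem:lift}. We must show that every rational class $D$ on $Y$ with $D\cdot F=0$ satisfies $r(D)\in\Vt(X)$.

Let $A$ be ample on $Y$, and let $\alpha$ be the pull-back of an ample class of $\overline B$. For every rational $\varepsilon>0$, the class $D+\varepsilon A$ has positive degree on $F$. Thus $D+\varepsilon A+t\alpha$ is big for $t\gg0$. It follows that $r(D)$ lies in the closure of the cone
\[
\Eff(X)+\RR\cdot r(\alpha).
\]
This cone is polyhedral by assumption, hence closed. By Lemma~\ref{lem:lift} there are then $t\in\RR$ and $\beta\in\Eff(Y)$ with $r(\beta)=r(D+t\alpha)$. In particular $\beta\cdot F=0$, that is, $f_*\beta=0$.

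By the theorem of Debarre, Jiang and Voisin \cite[Theorem~1.4]{DJV13}, a pseudo-effective divisor class annihilated by $f_*$ lies in the closed cone generated by the prime divisors contracted by $f$. These do not meet $F$, so $r(\beta)\in\Vt(X)$. Since also $r(\alpha)\in\Vt(X)$, we conclude that $r(D)\in\Vt(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

We write $X=\Gamma\backslash\cD$ and $X_p=\Gamma_p\backslash\cD$, where $p$ is a large prime.

\emph{The Picard number.} Consider the sublattice
\[
L^{(p)}=\{x\in L:(x,\ell)\equiv0\bmod p\}.
\]
It has index $p$ and splits off $U^{\oplus2}$. Its dual is $L^\vee+\ZZ\ell/p$, so its level is divisible by $p$. We claim that
\begin{equation}\label{eq:gammap}
\Gamma_p=\Gamma\cap\Ot(L^{(p)}).
\end{equation}
The inclusion $\supseteq$ is clear. Conversely, let $\gamma\in\Gamma_p$ and write $\gamma\ell=\ell+py$ with $y\in L$. Comparing norms gives $2(y,\ell)=-p(y,y)$, so $y\in L^{(p)}$. For $x\in L^\vee$ we have $\gamma x-x\in L$ and $(\gamma x-x,\ell)=(x,\gamma^{-1}\ell-\ell)\in p\ZZ$, so $\gamma x-x\in L^{(p)}$. This proves \eqref{eq:gammap}.

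Hence $X_p$ is a finite cover of $\cF_{L^{(p)}}$. Theorem~\ref{thm:rank} gives
\begin{equation}\label{eq:lower}
\rho(X_p)\ge\rho(\cF_{L^{(p)}})\ge c_np^2 .
\end{equation}

\emph{The vertical divisors.} Let $f\colon X^\circ\to B$ be as above. Fix a neat normal subgroup $\Gamma_0\subseteq\Gamma$ of finite index, and shrink $B$ so that the preimage of $X^\circ$ in $\Gamma_0\backslash\cD$ is smooth over $B$. Its finite \'etale covers are then fibre bundles over $B$. The preimage $X_p^\circ$ of $X^\circ$ in $X_p$ is the quotient of such a cover by a finite group acting over $B$. Therefore all fibres of $X_p^\circ\to B$ have the same number of irreducible components. Note that $B$ does not depend on $p$.

The set $\Gamma_p\backslash\Gamma$ is identified with the orbit of $\ell$ in $Q_p$. We apply \eqref{eq:components} and Lemma~\ref{lem:monodromy}(i) to one very general fibre of $f$. We find that for large $p$ all fibres of $X_p^\circ\to B$ are irreducible.

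Let $Z$ be a vertical prime divisor of $X_p$. If $Z$ meets $X_p^\circ$, then $Z\cap X_p^\circ$ is a union of fibres. So $Z$ is the only prime divisor over its image in $X$, and its class comes from $\Pic(X)_\RR$. Otherwise $Z$ lies over one of the finitely many prime divisors $Z_1,\dots,Z_s$ contained in $X\setminus X^\circ$. By \eqref{eq:components} and Lemma~\ref{lem:monodromy}(ii), at most $2p$ prime divisors lie over each $Z_i$. Hence
\begin{equation}\label{eq:upper}
\dim\Vt(X_p)\le\rho(X)+2sp.
\end{equation}

For large $p$, the bounds \eqref{eq:lower} and \eqref{eq:upper} give $\dim\Vt(X_p)<\rho(X_p)-1$. By Proposition~\ref{prop:hyperplane}, the cone $\Eff(X_p)$ is not polyhedral. \qed

\section{Plane sextics and theta characteristics}\label{sec:sextics}

\subsection{Tetrads of contact cubics}

Let $C\subset\PP^2$ be a smooth sextic. It has genus $10$ and canonical bundle $\cO_C(3)$. We recall some standard facts; see \cite[Chapter~5]{Dol12}. The theta characteristics of $C$ correspond to the quadratic forms on $H_1(C,\FF_2)$ that refine the intersection pairing. If $\theta$ is odd, with quadratic form $q$, then the odd theta characteristics are the $\theta+v$ with $q(v)=0$. If $h^0(\theta)=1$ and $D\in|\theta|$, then $2D$ is cut out on $C$ by a unique cubic, the \emph{contact cubic} of $\theta$.

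A \emph{tetrad} is an ordered quadruple of distinct odd theta characteristics such that $\theta_1+\theta_2+\theta_3+\theta_4=2K_C$. Equivalently, it has the form
\[
(\theta,\ \theta+v,\ \theta+w,\ \theta+v+w),
\]
where $v,w$ are a basis of a plane on which $q$ vanishes.

Let $\cT$ be the variety of smooth sextics with a tetrad. Let $\cT_2$ be the variety of smooth sextics with an ordered pair of distinct odd theta characteristics. Both are finite \'etale covers of an open subset of the space $\PP^{27}$ of sextics. By Beauville \cite{Bea86}, the monodromy group of plane sextics on $H_1(C,\FF_2)$ is $\mathrm{Sp}_{20}(\FF_2)$. By Witt's Theorem, $\cT$ and $\cT_2$ are irreducible. The monodromy of $\cT\to\cT_2$ is given by the stabilizer of $(\theta,\theta+v)$, which is
\[
P=\FF_2^{18}\rtimes\mathrm{O}^-_{18}(\FF_2).
\]

\begin{prop}\label{prop:general}
Let $(C,\theta_1,\dots,\theta_4)$ be a general point of $\cT$. Then the following hold.
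\begin{enumerate}[label=(\roman*)]
\item Each $\theta_i$ has $h^0(\theta_i)=1$, its divisor $D_i$ is reduced, and its contact cubic $E_i$ is smooth. No other cubic contains $D_i$.
\item The curve $E_1\cup\dots\cup E_4$ has only nodes as singularities, and none of them lies on $C$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: pairs.} Let $E_1=\{g_1=0\}$ and $E_2=\{g_2=0\}$ be smooth cubics meeting transversally, and put $E=E_1\cup E_2$. Choose line bundles $\eta_i$ of order two on $E_i$. Choose a square root $\cL$ of $\cO_E(6)$ with $\cL|_{E_i}=\cO_{E_i}(3)\otimes\eta_i$. Since $E$ has nine nodes, there are $2^8$ choices of $\cL$.

The bundle $\eta_i$ has no cohomology, so evaluation at the nine nodes identifies $H^0(E_i,\cL)$ with $\CC^9$. Hence $H^0(E,\cL)\cong\CC^9$ restricts isomorphically to each $H^0(E_i,\cL)$. A general section $\sigma$ does not vanish at the nodes, and it has nine simple zeros $D_i$ on each $E_i$.

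Lift $\sigma^2$ to a sextic form $a_0$, and let $C=\{a_0+\tau g_1g_2=0\}$ for general $\tau\in\CC$. The curve $C$ is smooth by Bertini's Theorem, since $E$ is smooth at the base points of this pencil. The cubic $E_i$ cuts out $2D_i$ on $C$, so $\theta_i=\cO_C(D_i)$ is a theta characteristic. Since $\eta_i$ is non-trivial, $E_i$ is the only cubic through $D_i$. Thus $h^0(\theta_i)=h^0(K_C-D_i)=1$, and $\theta_1\neq\theta_2$ are odd.

The construction depends on $18+9=27$ parameters, and $(C,\theta_1,\theta_2)$ determines $E_1$ and $E_2$. Hence every irreducible component of this family dominates $\cT_2$. This proves (i). It also shows that any two of the four cubics meet transversally, away from $C$. It remains to prove that no three of them have a common point.

\emph{Step 2: monodromy of the nine points.} We will use twice the following fact: if a group acts transitively on nine points, then so does every subgroup of finite index prime to $3$.

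The variety of tuples $(E_1,\eta_1,E_2,\eta_2,y)$ with $y\in E_1\cap E_2$ is irreducible. Indeed, for fixed $y\in\PP^2$ the pairs $(E_i,\eta_i)$ with $y\in E_i$ form an irreducible family. So the monodromy over the space of tuples $(E_1,\eta_1,E_2,\eta_2)$ is transitive on $E_1\cap E_2$.

The cover of this space parametrizing $\cL$ has degree $2^8$, so it has a component of degree prime to $3$. Over this component the monodromy is still transitive. The choice of $(\sigma,\tau)$ varies in an irreducible family, and the resulting variety dominates $\cT_2$. We conclude that the fundamental group $\Pi$ of a small dense open subset of $\cT_2$ acts transitively on $E_1\cap E_2$.

\emph{Step 3: triples.} The group $\Pi$ surjects onto $P$. Let $\Pi_0$ be the preimage of the simple subgroup $\Omega^-_{18}(\FF_2)$. Its index is a power of $2$, so $\Pi_0$ is transitive on $E_1\cap E_2$.

The assignment $\theta_3\mapsto S(\theta_3)=E_1\cap E_2\cap E_3$ is $\Pi$-equivariant. Hence $\Pi_0$ acts on the orbit of the subset $S(\theta_3)$ through a common quotient of $\Omega^-_{18}(\FF_2)$ and of a subgroup of the symmetric group $\mathfrak S_9$. The former group is simple of order greater than $9!$, so this action is trivial. Therefore $S(\theta_3)$ is either empty or all of $E_1\cap E_2$.

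In the second case $E_3$ lies in the pencil spanned by $E_1$ and $E_2$. By the irreducibility of $\cT$, this would hold for every $\theta_3$ that extends $(\theta_1,\theta_2)$ to a tetrad, and there are more than six of these. Each of them would give a fibre $2D_3$ of the map $g_1/g_2\colon C\to\PP^1$, contributing at least $9$ to the ramification. But this map has degree $18$, so its total ramification is $54$. This is a contradiction, so $S(\theta_3)$ is empty. The other triples are treated by reordering the tetrad.
\end{proof}

\subsection{Conics of sextics}

\begin{defi}\label{def:conf}
A \emph{configuration} consists of four smooth cubics $E_i=\{g_i=0\}$ and a conic in $\PP^{27}$ that admits a parametrization $s^2a+2st\,b+t^2c$ by sextic forms $a,b,c$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $b^2-ac=G$, where $G=g_1g_2g_3g_4$, and the curve $G=0$ has only nodes.
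\item The forms $a,b,c$ have no common zero.
\item For each $i$, the divisor $D_i$ on $E_i$ defined by $a=b=0$ is not cut out by a cubic.
\end{enumerate}
The points of the conic are the \emph{members} of the configuration.
\end{defi}

By (a) and (b), the map $(a:b:c)$ sends $E_i$ onto a smooth conic in $\PP^2$, and $D_i$ is a fibre of this map. Hence (c) does not depend on the parametrization, and any member may be taken to be $a$. No member vanishes identically on $E_i$, and $a$ cuts out $2D_i$ on $E_i$.

At a point where $a=G=0$ we have $b=0$ and $c\ne0$. Near such a point
\begin{equation}\label{eq:local}
a=(b^2-G)/c .
\end{equation}
Therefore \emph{a member is smooth where it meets the smooth locus of $G=0$, and it has multiplicity exactly two at each node of $G=0$ that it contains.}

A general point $(C,\theta_1,\dots,\theta_4)$ of $\cT$, with $C=\{a=0\}$, determines a configuration having $C$ as a member. Indeed, the divisor $D_1+\dots+D_4\in|2K_C|$ is cut out on $C$ by a sextic $b$. After scaling, $b^2-g_1g_2g_3g_4$ vanishes on $C$, so it equals $ac$ for some sextic $c$. The form $b$ is unique up to scaling and adding multiples of $a$, and these operations only reparametrize the conic. Conditions (a) and (c) follow from Proposition~\ref{prop:general}. So does (b), because a common zero of $a,b,c$ would be a singular point of $G=0$ lying on $C$. Finally, (b) forces $a,b,c$ to be linearly independent.

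The following rigidity statement is the key point. Note that the sextic is allowed to be singular or non-reduced.

\begin{lemma}\label{lem:rigid}
Let $a$ be a non-zero sextic form and let $\Sigma\subset\PP^2$ be a finite set. There are only finitely many configurations having $a$ as a member such that $\Sigma$ is the set of nodes of $G=0$ on the curve $a=0$.
\end{lemma}

\begin{proof}
First we note that $a$ and the cubics determine the conic up to finitely many choices. Indeed, $G$ is a non-zero-divisor modulo $a$, so the congruence $b^2\equiv G$ has finitely many solutions modulo $a$.

If the lemma were false, there would thus be a one-parameter family of such configurations in which some $E_i$ moves. We differentiate $b^2-ac=G$ at a general value of the parameter, keeping $a$ fixed:
\[
2b\dot b-a\dot c=\sum_j\dot g_j\,G/g_j .
\]
We claim that $\dot g_i|_{E_i}$ vanishes on $D_i$. Let $y$ be a point of multiplicity $k\ge1$ in $D_i$. If $y\notin\Sigma$, then $G/g_i$ is a unit at $y$. Restricting the identity to $E_i$ shows that $\dot g_i|_{E_i}$ vanishes to order at least $k$ at $y$.

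Suppose that $y\in\Sigma$, say $y\in E_i\cap E_j$. Since $\Sigma$ is fixed, the moving cubic $E_i$ keeps passing through $y$, with $k$ constant for nearby values of the parameter. In particular $\dot g_i(y)=0$, which suffices if $k=1$.

If $k\ge2$, the linear part of $b$ at $y$ is a multiple of that of $g_i$. By \eqref{eq:local}, the quadratic part of $a$ at $y$ is the product of the linear parts of $g_i$ and of $\kappa g_i-ug_j$, for constants $\kappa$ and $u\ne0$. So $a=0$ has a node at $y$. The cubic $E_i$ is transversal to one branch, and it meets the other branch with multiplicity $2k-1$. This branch does not move, so $\dot g_i$ vanishes to order at least $2k-1$ along it. The branch and $E_i$ have contact of order $2k-1$, hence $\dot g_i|_{E_i}$ also vanishes to order at least $2k-1\ge k$. This proves the claim.

By condition (c), the form $\dot g_i$ is a multiple of $g_i$. So $E_i$ does not move, which is a contradiction.
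\end{proof}

Let $\cW$ be a smooth, dense, $\PGL_3$-invariant open subset of the closure of the family of configurations obtained from $\cT$. We choose it small enough to consist of configurations. Let $\cU\to\cW$ be the universal conic, and let $\mathrm{ev}\colon\cU\to\PP^{27}$ be the map that sends a point to the corresponding member.

The induced rational map $\cT\dashrightarrow\cU$ is generically injective, since a smooth member and the cubics determine the tetrad. If a member is reduced, then $\Sigma$ is contained in its finite singular locus. Lemma~\ref{lem:rigid} therefore shows that
\begin{equation}\label{eq:qf}
\text{$\mathrm{ev}$ has finite fibres over reduced sextics.}
\end{equation}
The variety $\cU$ is irreducible, so $\dim\cU=27$ and $\dim\cW=26$, and the map $\cT\dashrightarrow\cU$ is birational.

\begin{prop}\label{prop:complete}
All members of a general configuration in $\cW$ are reduced and have at most double points.
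\end{prop}

\begin{proof}
It suffices to show that the other members form a locus of dimension less than $26$ in $\cU$. The sextics with a point of multiplicity at least $3$ have codimension $4$ in $\PP^{27}$. By \eqref{eq:qf}, the reduced ones contribute a locus of dimension at most $23$.

Consider a non-reduced member, and write it as $a=h^2k$ with $k$ squarefree. The degree of $h$ is not $3$, for otherwise $h$ would cut out $D_i$ on $E_i$, against (c). So $\deg h\in\{1,2\}$.

Every point of $h=G=0$ is a singular point of $a=0$, hence a node of $G=0$. By B\'ezout's Theorem there are at most $6\deg h$ such points. The remaining points of $\Sigma$ are among the finitely many singular points of $k=0$. Thus the pair $(a,\Sigma)$ depends on at most
\[
2+14+6=22\quad\text{parameters if $\deg h=1$,}\qquad
5+5+12=22\quad\text{if $\deg h=2$.}
\]
By Lemma~\ref{lem:rigid}, the non-reduced members form a locus of dimension at most $22$ in $\cU$.
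\end{proof}

\subsection{Proof of Theorem~\ref{thm:fibration}}

We first express theta characteristics in terms of the lattice $L_2$. Their relation with the $2$-torsion of the Brauer group of the K3 surface is due to van Geemen \cite{vG05}. We give a direct proof of what we need.

Let $S\to\PP^2$ be the double cover branched along a smooth sextic $C$, and let $h$ be the class of its polarization. We identify $L_2$ with $h^\perp\subset H_2(S,\ZZ)$, with the sign of the pairing reversed.

\begin{lemma}\label{lem:theta}
To each theta characteristic $\theta$ of $C$ one can attach a linear form $u_\theta\colon L_2\to\FF_2$, injectively and compatibly with monodromy.
\end{lemma}

\begin{proof}
We use homology with coefficients in $\FF_2$. The Smith exact sequence of the covering involution $\iota$ contains
\[
H_3(\PP^2,C)\longrightarrow H_2(\PP^2,C)\oplus H_2(C)\longrightarrow H_2(S).
\]
The second component of the first arrow is the boundary map, which is injective. Hence the transfer $H_2(\PP^2,C)\to H_2(S)$ is injective.

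Its image is fixed by $\iota$, which acts by $x\mapsto x+(x\cdot h)h$. So the image is contained in $L_2/2L_2$. Both spaces have dimension $21$, hence $H_2(\PP^2,C)\cong L_2/2L_2$. The boundary map thus gives a canonical surjection $\partial\colon L_2/2L_2\to H_1(C)$.

We have $(x,y)\equiv\partial x\cdot\partial y\bmod2$. To see this, represent $x$ and $y$ by surfaces in $\PP^2$ with boundary on $C$, in general position. Each interior intersection point has two preimages in $S$, while each intersection point of the boundaries has one.

If $q_\theta$ is the quadratic form of $\theta$, it follows that $u_\theta(x)=q_\theta(\partial x)+(x,x)/2$ is linear in $x$. It determines $q_\theta$, because $\partial$ is surjective.
\end{proof}

Fix a general sextic and a tetrad on it. Let $\Gamma_\theta\subset\Ot(L_2)$ be the subgroup that fixes the three linear forms $u_{\theta_1},u_{\theta_2},u_{\theta_3}$. It contains all elements acting trivially on $L_2/2L_2$. Hence the following result implies Theorem~\ref{thm:fibration}.

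\begin{thm}\label{thm:theta}
The orthogonal Shimura variety $\Gamma_\theta\backslash\cD$ is fibred by complete curves.
\end{thm}

\begin{proof}
Two general cubics have no common projective automorphism. We may therefore shrink $\cW$ so that it is a principal $\PGL_3$-bundle over a smooth variety $B$ of dimension $18$. By Proposition~\ref{prop:complete}, we may also assume that all members are reduced with at most double points. The quotient $W=\cU/\PGL_3$ is a smooth variety, and $W\to B$ is a proper morphism with fibres $\PP^1$.

Sextics with simple singularities are stable, and the period map identifies their geometric quotient by $\PGL_3$ with an open subset of $\cF_2$; see \cite{Sha80} and \cite[Section~8]{Loo03}. We obtain a dominant morphism $W\to\cF_2$, which is quasi-finite by \eqref{eq:qf}.

Generically, $W\to\cF_2$ is the cover that parametrizes tetrads, because $\cT$ and $\cU$ are birational. Consider a loop in the locus of smooth sextics without automorphisms whose monodromy lies in $\Gamma_\theta$. By Lemma~\ref{lem:theta} it fixes $\theta_1,\theta_2,\theta_3$, and hence also $\theta_4$. Therefore $\CC(W)$ embeds in $\CC(\Gamma_\theta\backslash\cD)$ over $\CC(\cF_2)$. We conclude by Lemma~\ref{lem:zmt}.
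\end{proof}

\section{Non-polyhedral cones}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main} for K3 surfaces}

Write $L_2=L_0\oplus\ZZ\ell$, where $L_0=U^{\oplus2}\oplus E_8^{\oplus2}$ and $(\ell,\ell)=2$. Let $\Gamma$ be the group that defines $\cF_2(2)$. By Theorems~\ref{thm:fibration} and~\ref{thm:criterion}, there exists $p_0$ such that $\Eff(\Gamma_p\backslash\cD)$ is not polyhedral for $p\ge p_0$.

Suppose that $p$ divides $m$, and identify $L_{2m^2}$ with $L_0\oplus\ZZ m\ell$. Let $\gamma\in\Ot(L_{2m^2})$ act trivially modulo $2$. Since $\gamma$ is trivial on the discriminant group, it lies in $\Ot(L_2)$, and it fixes $\ell/2m$ modulo $L_{2m^2}$. Thus $\gamma\ell\equiv\ell\bmod 2mL_2$. Moreover $\gamma x\equiv x\bmod2L_2$ for all $x\in L_0$. Hence $\gamma\in\Gamma_p$. So $\cF_{2m^2}(2)$ is a finite cover of $\Gamma_p\backslash\cD$, and (i) follows from Lemma~\ref{lem:covers}.

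For (ii), note that $U(d)\otimes\QQ\cong U\otimes\QQ$. Also $E_8(d)\otimes\QQ\cong E_8\otimes\QQ$, by the four squares theorem. Hence $L_{2d}\otimes\QQ\cong L_2(d)\otimes\QQ$, and the two lattices $L_{2d}$ and $L_2$ have the same rational orthogonal group. The congruence subgroup $\Gamma_p$ contains the group defining $\cF_{2d}(N)$ for some $N$. We conclude again by Lemma~\ref{lem:covers}. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

Let $L\subset L_2$ be the common kernel of $u_{\theta_1},u_{\theta_2},u_{\theta_3}$. Its index divides $8$, so its discriminant group is generated by at most $7$ elements. Since $L$ has rank $21$, it splits off two hyperbolic planes by \cite[Corollary~1.13.5]{Nik79}.

An element of $\Ot(L)$ lies in $\Ot(L_2)$ and acts trivially on $L_2/L$. Hence $\Ot(L)\subseteq\Gamma_\theta$, and $\cF_L$ is fibred by complete curves by Theorem~\ref{thm:theta}. We apply Theorem~\ref{thm:criterion} to $\Gamma=\Ot(L)$. By \eqref{eq:gammap} we have $\Gamma_p=\Ot(L^{(p)})$. So $\Eff(\cF_{L^{(p)}})$ is not polyhedral for all large $p$.

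This cone is closed and contains no line, by Lemma~\ref{lem:lift}. It is therefore generated by its extremal rays, and there must be infinitely many of them. The cone generated by the components of Heegner divisors is a polyhedral subcone \cite{BM19}, so it contains only finitely many of these rays. \qed

\subsection{Proof of Theorem~\ref{thm:main} for Enriques surfaces}

Let $\mathsf N$ be the Nikulin lattice, an even overlattice of $\langle2\rangle^{\oplus8}$ of index $2$, and put $T=U^{\oplus2}\oplus\mathsf N$. Then $T\otimes\QQ$ is isometric to $(U\oplus U(2)\oplus E_8(2))\otimes\QQ$. As in the proof of (ii), it suffices to find a congruence subgroup $\Gamma\subseteq\Ot(T)$ such that $\Gamma\backslash\cD$ is fibred by complete curves.

For binary forms $a$ and $b$ of degrees $4$ and $8$, consider the elliptic surface
\[
S_{a,b}\colon\quad y^2=x(x^2+2ax+b).
\]
We take the pair $(a,b)$ up to the scaling $(ta,t^2b)$ and coordinate changes on $\PP^1$. We recall the following from van Geemen and Sarti \cite[Section~4]{vGS07}. The general $S_{a,b}$ is a K3 surface with N\'eron--Severi lattice $U\oplus\mathsf N$ and transcendental lattice $T$, up to sign, and these surfaces form the whole $10$-dimensional family with these lattices. The reducible fibres are eight fibres of type $I_2$, lying over the zeros of $b$. The quotient of $S_{a,b}$ by translation by the $2$-torsion section is birational to $S_{-a,a^2-b}$.

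By the Torelli Theorem, a general point of $\cF_T$ determines a pair $(a,b)$ together with an ordering of the zeros of $b$. The isogeny identifies the transcendental lattice of $S_{-a,a^2-b}$, up to scaling, with a lattice $T'\subset T\otimes\QQ$. This identification is compatible with monodromy. A permutation of the eight $I_2$ fibres is determined by its action on the discriminant group, which consists of the even subsets of these fibres modulo complements. Hence for $\Gamma=\Ot(T)\cap\Ot(T')$, a general point of $\Gamma\backslash\cD$ determines $(a,b)$ together with orderings of the zeros of both $b$ and $a^2-b$.

Let $B$ be the moduli space of twelve distinct ordered points $p_1,\dots,p_7,q_1,\dots,q_5$ of $\PP^1$. It has dimension $9$. Let $W\to B$ be the family of pairs $(a,b)\ne(0,0)$, up to scaling, such that
\[
b(p_i)=0\quad(i=1,\dots,7),\qquad a(q_j)^2=b(q_j)\quad(j=1,\dots,5).
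\]
The first seven equations say that $b$ is a fixed form of degree $7$ times a linear form $e$. The five values $a(q_j)$ are coordinates on the space of quartic forms. Eliminating $e$, we see that each fibre of $W\to B$ is an intersection of three diagonal quadrics in $\PP^4$. It is a smooth complete curve of genus $5$, because the $q_j$ are distinct.

At no point of $W$ does $b$ or $a^2-b$ vanish identically. Otherwise $a$ would vanish at all the $q_j$, respectively at all the $p_i$, and then $a=b=0$. Moreover, the zeros of $b$ have multiplicity at most $2$, so the Weierstrass equation is minimal. Thus every $S_{a,b}$ parametrized by $W$ is a K3 surface with at most rational double points.

By simultaneous resolution, the period map is a morphism $W\to\mathrm O^+(T)\backslash\cD$, where $\mathrm O^+(T)$ is the group of all isometries preserving $\cD$. This morphism is dominant. Its fibres are countable, hence finite, by the Torelli Theorem and because a K3 surface has only countably many elliptic fibrations and sections. By the choice of $\Gamma$, the field $\CC(W)$ embeds in $\CC(\Gamma\backslash\cD)$ over the function field of the target. By Lemma~\ref{lem:zmt}, the variety $\Gamma\backslash\cD$ is fibred by complete curves. Theorem~\ref{thm:criterion} and Lemma~\ref{lem:covers} now give (iii). \qed

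\end{document}
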